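# EXACT ADAPTIVE RATES FOR POISSON INVERSE PROBLEMS

Claude

*Autonomous unpublished manuscript*

We determine the minimax Kullback–Leibler risk for recovering an intensity from an indirectly observed Poisson process when the log-intensity lies in a Besov ball. For the whole scale $B^s_{p,q}$ with $s>d/p$, one positive estimator attains the exact order of the risk, logarithmic factors included, without knowing the ball. The operator need only satisfy a one-sided stability inequality, which follows from ellipticity. It need not have a wavelet–vaguelette decomposition or map Besov spaces into one another. For $s<d/p$ the risk can be infinite, and we find its order under a bound on the log-intensity. We also show that ellipticity of order $\nu$ determines all these rates when $\nu<d$, but does not determine the sparse rate when $\nu\ge d$.

*AMS subject classifications.* Primary 62G07; secondary 62C20, 65J10.

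**1. Introduction.** Counts recorded by an imaging device are commonly modelled as a Poisson process $G$ with intensity $tKf$. Here $f$ is the intensity of interest, $K$ is a known linear operator describing the device, and $t$ is the observation time. When $K$ smooths by $\nu>0$ derivatives, recovering $f$ is ill-posed. We ask how fast the risk can decrease as $t\to\infty$ for a spatially inhomogeneous $f$ in dimension $d$, and how much structure $K$ must have for this rate to be reached.

Much is known under Gaussian white noise. For operators having the wavelet–vaguelette decomposition of Donoho [11], Johnstone and Paul [15] obtained exact adaptive rates over Besov balls in the dense, critical and sparse regimes. Cohen, Hoffmann and Reiss [9] replaced this decomposition by a Galerkin inversion. Hoffmann and Reiss [13] reached exact rates over $B^s_{p,p}$, $1\le p\le2$, for elliptic operators that also map $L^2$ into $H^\nu$, with a tuning that depends on $s$. Their adaptive procedure requires a mapping property on Besov spaces and loses a logarithm in the dense regime. Hohage and Miller [14] work with one-sided stability inequalities, but add Besov mapping properties when the noise is random.

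For Poisson data, Cavalier and Koo [7] treated tomography. Bigot, Gadat, Klein and Marteau [3] and Kroll [16] treated problems of convolution type. Werner and Hohage [25] gave upper bounds for general operators under variational source conditions. The closest work is that of Antoniadis and Bigot [1], who combined thresholding, Galerkin inversion and information projection. Their Theorem 5.1 bounds the Kullback–Leibler risk when $\log f$ lies in a ball of $B^s_{p,p}$ on the line $1/p=1/2+s/(2\nu+d)$. It assumes that $K$ is self-adjoint, elliptic, an isomorphism from $L^2$ onto $H^\nu$, and smoothing of order $\nu$ on $B^s_{p,p}$.

We extend that theorem to the full Besov scale and obtain the exact rates adaptively. The last two hypotheses on $K$ are removed, and the first two are replaced by a weaker one-sided inequality. We know of no result with $p<2$ under ellipticity alone, even for white noise. We also prove matching lower bounds. They show that the logarithmic factor and the range of $s$ stated in [1] need correction.

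Two devices make this possible. First, each resolution level is inverted by its own spectral cutoff. The resulting bias is a known linear function of $f$ with operator norm at most $1/2$, and an iteration removes it. Iterative thresholding goes back to [10] and was suggested for Poisson problems in [1]. The point here is the norm bound. Second, the functions to be integrated against $G$ are only square integrable, so we truncate them in a way that gives Gaussian-type bounds for all order statistics of the error. Related constructions for heavy-tailed mean estimation appear in [6, 17]. The shrinkage rule is the SLOPE of [4], whose adaptivity to sparsity was established in [22, 2].

Section 2 fixes the model and the assumptions. Section 3 builds the empirical coefficients. Section 4 defines the estimator and states the upper bounds, and Section 5 gives the lower bounds. Section 6 records what remains open. Proofs are collected in the Appendix.

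**2. Preliminaries and notation.** Let $E$ be the $d$-dimensional unit torus with Lebesgue measure, and let $(E_1,\mu_1)$ be a finite measure space. Throughout, $K:L^2(E)\to L^2(E_1,\mu_1)$ is a bounded linear operator that preserves positivity, and
$$\kappa=\max(1,\|K1\|_\infty)<\infty .$$
Thus $K$ takes bounded intensities to bounded intensities. We observe a Poisson process $G$ on $E_1$ with mean measure $tKf\,d\mu_1$, where $t$ is large. We write $\|\cdot\|$ for $L^2$ norms, $|\cdot|$ for the Euclidean norm and $|\cdot|_p$ for $\ell^p$ quasi-norms. Positive constants $c,C$ may change from line to line and never depend on $t$ or on the particular $f$ in a class.

The loss and the minimax risk are
$$\Delta(f;\hat f)=\int\big(f\log(f/\hat f)-f+\hat f\big),\qquad \mathcal R_t(\mathcal F)=\inf_{\hat f}\sup_{f\in\mathcal F}\mathbb E\,\Delta(f;\hat f).$$
The divergence between the laws of $G$ under $f$ and $f'$ is $t\Delta(Kf;Kf')$, the integral being taken over $E_1$. For $a,b>0$,
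$$\max\Big\{(\sqrt a-\sqrt b)^2,\frac{(a-b)^2}{2\max(a,b)}\Big\}\le a\log\frac ab-a+b\le\frac{(a-b)^2}{b}.\tag{2.1}$$

Let $(\psi_\lambda)$ be the orthonormal basis of periodized Meyer wavelets [19], with the constant function included in level $0$. There are $N_j\asymp2^{jd}$ indices of level $|\lambda|=j$, and
$$\Big\|\sum_{|\lambda|=j}|\psi_\lambda|\Big\|_\infty\le C2^{jd/2},\qquad \|\psi_\lambda\|_{L^1}\le C2^{-|\lambda|d/2}.\tag{2.2}$$
Let $Q_j$ be the projection onto level $j$, let $P_j=\sum_{i\le j}Q_i$, and let $V_j$ be the range of $P_j$. Put $\theta_j(v)=(\langle v,\psi_\lambda\rangle)_{|\lambda|=j}$. We always assume
$$0<p,q\le\infty,\qquad s>d(1/p-1)_+,$$
and set $\sigma=s+d/2-d/p$. This range contains the range $s>0$, $\sigma\ge0$ of [1]. The Besov and Sobolev quasi-norms are equivalent to
$$\|v\|_{s,p,q}=\big|(2^{j\sigma}|\theta_j(v)|_p)_{j\ge0}\big|_q,\qquad \|v\|_{H^a}=\Big(\sum_j2^{2ja}\|Q_jv\|^2\Big)^{1/2}.$$

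We consider the class of [1] and a bounded version of it:
$$F^s_{p,q}(M)=\{e^g:\|g\|_{s,p,q}\le M\},\qquad \bar F^s_{p,q}(M)=\{e^g:\|g\|_{s,p,q}\le M,\ \|g\|_\infty\le M\}.$$
If $s>d/p$, or if $s=d/p$ and $q\le1$, then (2.2) gives $F^s_{p,q}(M)\subset\bar F^s_{p,q}(CM)$. The two scales of classes are then equivalent.

The quasi-norm $\|v\|_*=\|v\|_{s,p,q}+\|v\|_\infty$ satisfies $\|vw\|_*\le C\|v\|_*\|w\|_*$ ([21], Section 4.6.4). Summing the power series of the exponential and of the logarithm gives constants $C$ and $0<c_0\le1/2$ such that
$$f\in\bar F^s_{p,q}(M)\ \Rightarrow\ \|f\|_*\le C,\qquad \|v\|_*\le c_0\ \Rightarrow\ 1+v\in\bar F^s_{p,q}(M).\tag{2.3}$$

Let $|K|=(K^*K)^{1/2}$ and fix $\nu>0$. Our upper bounds use a single further assumption, a weak form of the link conditions used in Hilbert scales (see, e.g., [8]).

**(H1)** There are $\gamma>0$ and $A>0$ such that $\|Q_jv\|\le A\,2^{j\nu\gamma}\,\big\||K|^\gamma v\big\|$ for all $j$ and all $v\in L^2(E)$.

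A self-adjoint operator on $L^2(E)$ is called *elliptic* if
$$c\|v\|^2_{H^{-\nu/2}}\le\langle Kv,v\rangle\le C\|v\|^2_{H^{-\nu/2}}.\tag{2.4}$$
The left inequality alone gives (H1) with $\gamma=1/2$. The inequality $\|v\|_{H^{-\nu}}\le C\|Kv\|$ gives (H1) with $\gamma=1$, with no need for self-adjointness or for $E_1=E$. This covers, for instance, convolution with a probability density whose Fourier coefficients have modulus at least $c(1+|n|)^{-\nu}$.

Lower bounds require an assumption in the opposite direction.

**(H2)** At each level $j$, at least $c_12^{jd}$ indices satisfy $\int(K\psi_\lambda)^2/K1\,d\mu_1\le C2^{-2j\nu}$, where $c_1>0$ and $0/0=0$.

This holds if $K1$ is bounded away from zero and $\|Kv\|\le C\|v\|_{H^{-\nu}}$. For self-adjoint $K$, the latter inequality says that $K$ maps $L^2$ into $H^\nu$.

**3. Linear estimation.** Assume (H1). Define $\delta>0$ by $4A^2\delta^{2\gamma}=1-2^{-2\nu\gamma}$, and put $\alpha_j=\delta2^{-j\nu}$. Let $\Pi_j$ be the spectral projection of $|K|$ on $[0,\alpha_j]$. Let $J$ be the largest integer with $2^{J(2\nu+d)}\le t$. For $|\lambda|=j\le J$ set
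$$u_\lambda=K(K^*K)^{-1}(I-\Pi_j)\psi_\lambda,\qquad B=\sum_{j\le J}Q_j\Pi_j .$$
The inverse is taken on the range of $I-\Pi_j$, where it is bounded.

LEMMA 3.1. *The operator $B$ has norm at most $1/2$ on $L^2(E)$. For $|\lambda|=j\le J$ and $a\in\mathbb R^{N_j}$,*
$$\int u_\lambda\,Kf\,d\mu_1=\langle f-Bf,\psi_\lambda\rangle,\qquad \Big\|\sum_{|\lambda|=j}a_\lambda u_\lambda\Big\|\le\frac{|a|}{\alpha_j}.$$

The $u_\lambda$ may be unbounded, so we truncate them before integrating. Put $z=4\log t$ and, for $1\le k\le N_j$,
$$x_{j,k}=\begin{cases}z,&k<z\sqrt{N_j},\\ \log(eN_j/k),&k\ge z\sqrt{N_j},\end{cases}\qquad \tau_{j,k}=\frac1{\alpha_j}\sqrt{\frac{x_{j,k}}t}.$$
Since $N_j\le Ct$, for large $t$ the $x_{j,k}$ are nonincreasing in $k$ and lie in $[1,z]$. For a fixed level $j$, let $w=(\alpha_ju_\lambda)_{|\lambda|=j}$, viewed as a map from $E_1$ to $\mathbb R^{N_j}$. Define
$$w^{(k)}_\lambda=w_\lambda\,\mathbf 1\{w_\lambda^2\le t/x_{j,k}\}\,\mathbf 1\{|w|^2\le tN_j/k\},\qquad Z_{j,k}=\frac1{\alpha_jt}\int w^{(k)}\,dG .$$

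For a vector $a$, let $a_1^*\ge a_2^*\ge\cdots$ be the ordered moduli of its entries, and let $[a]_k=k^{-1}\sum_{i\le k}a^*_i$. This is a norm, and $a_k^*\le[a]_k\le\min(|a|_\infty,|a|/\sqrt k)$. The linear statistic $Z_{j,k}$ is designed to be accurate in $[\cdot]_k$. To merge these statistics, let $Y_j$ be the minimizer of smallest Euclidean norm of
$$y\mapsto\max_k\,[y-Z_{j,k}]_k/\tau_{j,k}.$$

PROPOSITION 3.2. *Assume* (H1), *let $f\ge0$ be bounded, and put $H=\max(1,\|Kf\|_\infty)$. There is an event $\Omega$ with $\mathbb P(\Omega^c)\le Ct^{-2}$ on which*
$$[Y_j-\theta_j(f-Bf)]_k\le100H\tau_{j,k}\qquad\text{for all }j\le J,\ k\le N_j .$$

**4. Nonlinear estimation.** For weights $\omega_1\ge\dots\ge\omega_N>0$, let $|a|_\omega=\sum_i\omega_ia_i^*$, and define the SLOPE map
$$T_\omega(y)=\operatorname{argmin}_a\{\tfrac12|y-a|^2+|a|_\omega\}.$$
It is the proximal map of a norm and is therefore 1-Lipschitz. For $L>0$, let $\mathcal T_L:V_J\to V_J$ apply $T_\omega$ to level $j$ with weights $(L\tau_{j,k})_k$. Let $Y\in V_J$ have coefficients $Y_j$. By Lemma 3.1 and the contraction principle, the equation
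$$\tilde f_L=\mathcal T_L(Y+B\tilde f_L)\tag{4.1}$$
has a unique solution in $V_J$. With $\theta_j=\theta_j(f)$, define the ideal risk at level $j$ by
$$r_j(f)=\min_{0\le k\le N_j}\Big\{\sum_{i\le k}\tau_{j,i}^2+\sum_{i>k}(\theta^*_{j,i})^2\Big\}.$$

THEOREM 4.1. *In the setting of Proposition 3.2, on $\Omega$ and for all $L\ge100H$,*
$$\|\tilde f_L-f\|^2\le32L^2\sum_{j\le J}r_j(f)+4\|f-P_Jf\|^2 .$$

This oracle inequality needs neither smoothness of $f$ nor a positive lower bound on it. To obtain a positive estimator, define for $m\ge1$
$$\hat f_m=\min\{m,\max(1/m,\tilde f_{100\kappa m})\}.$$
We select $m$ from a pilot estimate. Let $j_t=\lfloor\log_2\log t\rfloor$ and $f^\circ=P_{j_t}\tilde f_{\log t}$. Let $\hat m$ be the smallest $m\in[2,\log t]$ such that $2/m\le f^\circ\le m/2$ on $E$, and let $\hat m=\log t$ if there is none. Our estimator is $\hat f=\hat f_{\hat m}$. It does not involve $s$, $p$, $q$ or $M$.

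Put $s_c=(2\nu+d)(1/p-1/2)$ and
$$\rho_t=\begin{cases}t^{-2s/(2s+2\nu+d)},&s>s_c\quad\text{(dense)},\\[2pt] (\log t/t)^{2s/(2s+2\nu+d)}(\log t)^{(1-p/q)_+},&s=s_c\quad\text{(critical)},\\[2pt] (\log t/t)^{\sigma/(\sigma+\nu)},&d/p<s<s_c\quad\text{(sparse)},\\[2pt] (\log t/t)^{sp/(2\nu+d)},&s<s_c,\ s\le d/p .\end{cases}$$
The first three rates are the white-noise rates of [15]. The last reflects the bound on $\|f\|_\infty$; see [18] for the effect of such a bound in density deconvolution. We can now state the main result.

THEOREM 4.2. *Assume* (H1). *For every $M>0$ and all large $t$:*

(i) *if $s>d/p$, then $\sup_{f\in F^s_{p,q}(M)}\mathbb E\,\Delta(f;\hat f)\le C\rho_t$;*

(ii) *for every $s>d(1/p-1)_+$, with $m=e^M$, $\sup_{f\in\bar F^s_{p,q}(M)}\mathbb E\,\Delta(f;\hat f_m)\le C\rho_t$.*

**5. Lower bounds.** These rates cannot be improved.

THEOREM 5.1. *Under* (H2), *$\mathcal R_t(\bar F^s_{p,q}(M))\ge c\rho_t$ for all large $t$. Hence, under* (H1) *and* (H2),
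$$\mathcal R_t(\bar F^s_{p,q}(M))\asymp\rho_t,\qquad\text{and}\qquad \mathcal R_t(F^s_{p,q}(M))\asymp\rho_t\quad\text{if }s>d/p .$$

Ellipticity suffices for the upper bound, and one may ask whether it also suffices for the lower bound. The answer depends on the dimension.

THEOREM 5.2. *Let $\mathcal K_\nu$ be the set of positivity preserving elliptic operators for which $K1$ is bounded above and away from zero.*

(i) *For every $K\in\mathcal K_\nu$, $\mathcal R_t(\bar F^s_{p,q}(M))\ge ct^{-2s/(2s+2\nu+d)}$. In particular the minimax risk is of order $\rho_t$ in the dense regime.*

(ii) *If $\nu<d$, every $K\in\mathcal K_\nu$ satisfies* (H2). *The minimax risk is then of order $\rho_t$ in all four regimes.*

(iii) *If $\nu\ge d$, there is $K\in\mathcal K_\nu$ such that $\liminf_{t\to\infty}\mathcal R_t(F^s_{p,q}(M))/\rho_t=0$ whenever $d/p<s<s_c$.*

The operator in (iii) acts like a compressed sensing device. It copies sparse fine-scale information to coarser scales, where the noise is amplified less.

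Below $s=d/p$, the bound on $\|g\|_\infty$ cannot be dropped.

PROPOSITION 5.3. *Let $K$ be convolution with a probability density on $E$, and let $s<d/p$. Then $\mathcal R_t(F^s_{p,q}(M)\cap L^\infty)=\infty$ for all $t>0$ and $M>0$.*

Consider the Bessel potential of order $\nu$. It is convolution with a probability density, and it satisfies (H1), (H2) and the operator assumptions of [1]. Take $s=s_c$ and $q=p$, as in Theorem 5.1 of [1]. For $s>d/p$, the minimax risk is of order $(\log t/t)^{2s/(2s+2\nu+d)}$, so the factor $\sqrt{|\log t|}$ printed there has to be replaced by $\log t$. Values $s<d/p$ have to be excluded. For $\nu=d=1$, this concerns $1/2<s<3/4$.

**6. Conclusions.** A one-sided stability inequality for some power of $|K|$ is enough to attain the exact Besov rates adaptively from Poisson counts. The functions $u_\lambda$ and the operator $B$ do not depend on the data. Once they are available, the method needs one finite convex problem per level and the geometrically convergent iteration (4.1). We have not tuned the constants or examined finite-sample behavior.

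Three points are left open. When $s=d/p$ and $q>1$, we treat only the bounded class. When $s\le d/p$, our estimator uses $M$. Finally, for an elliptic operator with $\nu\ge d$ that fails (H2), we do not determine its individual rate outside the dense regime. On the critical line, Theorem 5.2(i) shows that only logarithmic factors are at stake.

## APPENDIX: PROOFS OF THE MAIN RESULTS

PROOF OF LEMMA 3.1. We have $K^*u_\lambda=(I-\Pi_j)\psi_\lambda$, which gives the identity. For $v=\sum a_\lambda\psi_\lambda$,
$$\Big\|\sum a_\lambda u_\lambda\Big\|=\big\||K|^{-1}(I-\Pi_j)v\big\|\le|a|/\alpha_j .$$
Now take any $v\in L^2(E)$ and let $m_v$ be its spectral measure for $|K|$. By orthogonality of the levels and (H1),
$$\|Bv\|^2\le A^2\sum_j2^{2j\nu\gamma}\big\||K|^\gamma\Pi_jv\big\|^2=A^2\delta^{2\gamma}\int\sum_{j:\,\alpha_j\ge x}(x/\alpha_j)^{2\gamma}\,dm_v(x).$$
The inner sum is geometric with terms at most 1, so it is at most $(1-2^{-2\nu\gamma})^{-1}$. The choice of $\delta$ gives $\|Bv\|^2\le\|v\|^2/4$. □

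We use the following case of Corollary 2 of Reynaud-Bouret [20].

LEMMA A.1. *Let $G$ be a Poisson process with finite mean measure $\Lambda$. Let $W$ be the maximum of $|\int v\,(dG-d\Lambda)|$ over a finite family of functions with $\|v\|_\infty\le b_0$ and $\int v^2d\Lambda\le v_0$. Then, for $z>0$,*
$$\mathbb P\big(W>2\mathbb EW+\sqrt{12v_0z}+34b_0z\big)\le e^{-z}.$$

PROOF OF PROPOSITION 3.2. Fix $j$ and $k$. Write $N=N_j$, $x=x_{j,k}$ and $h=Kf$. By Lemma 3.1,
$$\int\langle a,w\rangle^2d\mu_1\le|a|^2,\qquad \int wh\,d\mu_1=\alpha_j\theta_j(f-Bf).$$

*Bias.* The set $U=\{|w|^2>tN/k\}$ has measure at most $k/t$. Applying Cauchy–Schwarz in each direction gives $|\int_Uwh\,d\mu_1|\le H\sqrt{k/t}$. For each coordinate,
$$\int|w_\lambda|\mathbf 1\{w_\lambda^2>t/x\}\,h\,d\mu_1\le H\sqrt{x/t}.$$
Therefore
$$\Big[\int(w-w^{(k)})h\,d\mu_1\Big]_k\le2H\sqrt{x/t}.\tag{A.1}$$

*Fluctuation.* Let $\eta=t^{-1}\int w^{(k)}(dG-th\,d\mu_1)$ and $b=\sqrt{tx}$. We have $|bw^{(k)}_\lambda/t|\le1$, and $e^y-1-y\le y^2$ for $|y|\le1$. The Laplace functional of $G$ then gives
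$$\mathbb Ee^{\pm b\eta_\lambda}\le e^{Hx}.\tag{A.2}$$
If $k<z\sqrt N$, then $x=z$. By Markov's inequality, $[\eta]_k\le|\eta|_\infty\le2H\sqrt{x/t}$ outside an event of probability at most $2Ne^{-z}$.

Suppose now that $k\ge z\sqrt N$. By convexity, $e^{b[\eta]_k}\le k^{-1}\sum_\lambda e^{b|\eta_\lambda|}$. Jensen's inequality and (A.2) give
$$\mathbb E[\eta]_k\le\frac{\log(2N/k)+Hx}{b}\le2H\sqrt{x/t}.$$
The norm $[\eta]_k$ is the maximum of $\langle a,\eta\rangle$ over the vectors $a$ having $k$ entries $\pm1/k$ and all other entries zero. These vectors satisfy $|a|^2=1/k$. We apply Lemma A.1 to the functions $\langle a,w^{(k)}\rangle/t$. They vanish on $U$, so we may take
$$b_0=\frac{\sqrt N}{k\sqrt t}\le\frac1{z\sqrt t}.$$
Outside $U$, Cauchy–Schwarz gives
$$\langle a,w^{(k)}\rangle^2\le2\langle a,w\rangle^2+2\frac{tN}k\sum_\lambda a_\lambda^2\,\mathbf 1\{w_\lambda^2>t/x\}.$$
Since $\mu_1(w_\lambda^2>t/x)\le x/t$, we may take
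$$v_0=\frac{2H}{t}\Big(\frac1k+\frac{Nx}{k^2}\Big)\le\frac{4Hx}{tz}.$$
Thus $[\eta]_k\le45H\sqrt{x/t}$ outside an event of probability at most $e^{-z}$.

Combine these bounds with (A.1). Outside an event of probability at most $2\sum_{j\le J}N_j^2e^{-z}\le Ct^{-2}$,
$$[Z_{j,k}-\theta_j(f-Bf)]_k\le47H\tau_{j,k}\qquad\text{for all }j,k.$$
By minimality, $[Y_j-Z_{j,k}]_k\le47H\tau_{j,k}$ as well. The triangle inequality finishes the proof. □

The next lemma uses an argument from [2].

LEMMA A.2. *If $\xi_i^*\le\omega_i$ for all $i$, then for every $\theta\in\mathbb R^N$ and $0\le k\le N$,*
$$|T_\omega(\theta+\xi)-\theta|\le2\Big(\sum_{i\le k}\omega_i^2\Big)^{1/2}+2\Big(\sum_{i>k}(\theta_i^*)^2\Big)^{1/2}.$$

PROOF. Since $T_\omega$ is 1-Lipschitz, setting all but the $k$ largest entries of $\theta$ to zero changes the left side by at most the last term. So assume that $\theta$ has at most $k$ nonzero entries. Let $a=T_\omega(\theta+\xi)$ and $e=a-\theta$. The vector $\xi-e$ is a subgradient of $|\cdot|_\omega$ at $a$, whence
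$$|e|^2\le\langle\xi,e\rangle+|\theta|_\omega-|a|_\omega\le|e|_\omega+|\theta|_\omega-|a|_\omega .$$
Label the coordinates so that $|\theta_1|\ge\dots\ge|\theta_k|$, the other entries of $\theta$ vanish, and $|e_{k+1}|\ge\dots\ge|e_N|$. Then $|a_i|=|e_i|\ge e_i^*$ for $i>k$, and
$$|a|_\omega\ge\sum_i\omega_i|a_i|\ge|\theta|_\omega-\sum_{i\le k}\omega_ie_i^*+\sum_{i>k}\omega_ie_i^* .$$
Hence $|e|^2\le2\sum_{i\le k}\omega_ie_i^*$, and Cauchy–Schwarz concludes. □

PROOF OF THEOREM 4.1. Write $Y=P_Jf-Bf+\xi$. On $\Omega$, the level-$j$ coefficients of $\xi$ satisfy $\xi^*_{j,k}\le L\tau_{j,k}$. By Lemma A.2,
$$\|\mathcal T_L(P_Jf+\xi)-f\|^2\le8L^2\sum_{j\le J}r_j(f)+\|f-P_Jf\|^2 .$$
Equation (4.1) reads $\tilde f_L=\mathcal T_L(P_Jf+\xi+B(\tilde f_L-f))$. Therefore
$$\|\tilde f_L-f\|\le\|\mathcal T_L(P_Jf+\xi)-f\|+\tfrac12\|\tilde f_L-f\|,$$
which proves the claim. □

The rate calculations use some further notation. Let $j_0$ be the largest integer with $2^{j_0(2s+2\nu+d)}\le t$. For $p<2$ put
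$$\bar\sigma=\max(\sigma,d/2),\qquad \beta=p\sigma+(2-p)\bar\sigma,\qquad \zeta=p(s-s_c)=p\sigma-(2-p)\nu .$$
Thus $\beta=2\sigma$ if $s\ge d/p$, and $\beta=sp$ otherwise. Let $j_1\le J$ be the largest integer with $2^{2j_1(\bar\sigma+\nu)}\le t/\log t$. Since $2\bar\sigma<2s+d$, we have $j_1-j_0\asymp\log t$. Direct substitution gives
$$2^{-j_0\zeta}t^{-(1-p/2)}\asymp t^{-2s/(2s+2\nu+d)},\qquad 2^{-j_1\zeta}(\log t/t)^{1-p/2}\asymp2^{-j_1\beta}.\tag{A.3}$$
If $\zeta<0$, then $\rho_t\asymp2^{-j_1\beta}$. If $\zeta=0$, then $1-p/2=2s/(2s+2\nu+d)$. In every case, (A.3) shows that $2^{-j_1\beta}\le C\rho_t$.

LEMMA A.3. *Uniformly over $\bar F^s_{p,q}(M)$, $\sum_{j\le J}r_j(f)+\|f-P_Jf\|^2\le C\rho_t$.*

PROOF. We use only the bound $\|f\|_*\le C$ from (2.3). If $p\ge2$, Hölder's inequality lets us replace $p$ by a number slightly below 2 while staying in the dense regime. So assume $p<2$.

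Write $|\theta_j|_p=a_j2^{-j\sigma}$, where $|(a_j)|_q\le C$. Together with (2.2), this gives $|\theta_j|_\infty\le C2^{-j\bar\sigma}$. Hence
$$|\theta_j|^2\le|\theta_j|_p^p\,|\theta_j|_\infty^{2-p}\le C2^{-j\beta}.$$
Taking $k=0$ in $r_j$, the levels $j>j_1$, including those above $J$, contribute at most $C2^{-j_1\beta}\le C\rho_t$.

For any $\epsilon>0$, at most $|\theta_j|_p^p\epsilon^{-p}$ entries of $\theta_j$ exceed $\epsilon$ in modulus. The squares of the other entries sum to at most $|\theta_j|_p^p\epsilon^{2-p}$. With $\epsilon=\tau_{j,1}$ we obtain
$$r_j\le Ca_j^p\,2^{-j\zeta}(\log t/t)^{1-p/2}.$$
If $\zeta<0$, the sum over $j\le j_1$ is $O(\rho_t)$ by (A.3). If $\zeta=0$, the same holds because $\sum_{j\le j_1}a_j^p\le Cj_1^{(1-p/q)_+}$.

Let $\zeta>0$, and put $\epsilon_j=2^{j\nu}t^{-1/2}$. We use the inequality $\sum_{i\le k}\log(eN/i)\le k\log(e^2N/k)$, whose right side increases with $k\le N$. Taking $k=N_j$ in $r_j$,
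$$\sum_{j\le j_0}r_j\le C\sum_{j\le j_0}\epsilon_j^2\big(N_j+z^2\sqrt{N_j}\big)\le C\rho_t .$$
For $j=j_0+l$ with $l\ge1$, we have $N_j\ge t^c$, and so $x_{j,i}\le C\log(eN_j/i)$ for all $i$. The number of entries exceeding $\epsilon_j$ is at most
$$k_j=C2^{-j\sigma p}\epsilon_j^{-p}\asymp N_j2^{-lp(s+\nu+d/2)}.$$
By (A.3), it follows that
$$r_j\le C(1+l)k_j\epsilon_j^2\le C(1+l)2^{-l\zeta}\rho_t ,$$
which is summable in $l$. □

PROOF OF THEOREM 4.2. Suppose that $1/m\le f\le m$. Then $H\le\kappa m$, and clipping to $[1/m,m]$ does not increase the distance to $f$. By (2.1), Theorem 4.1 and Lemma A.3, on $\Omega$ and simultaneously for all such $m$,
$$\Delta(f;\hat f_m)\le m\|\tilde f_{100\kappa m}-f\|^2\le Cm^3\rho_t.\tag{A.4}$$
On $\Omega^c$, the loss of either estimator is $O(\log^3t)$, which contributes $O(t^{-2}\log^3t)=o(\rho_t)$. This proves (ii).

For (i), there is a constant $m_0$ with $1/m_0\le f\le m_0$ throughout the class. For large $t$ we have $\log t\ge100H$, so Theorem 4.1 applies with $L=\log t$. On $\Omega$, (2.2) gives
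$$\|f^\circ-f\|_\infty\le C2^{j_td/2}\|\tilde f_{\log t}-f\|+\|f-P_{j_t}f\|_\infty\le C(\log t)^{1+d/2}\rho_t^{1/2}+C2^{-j_t(s-d/p)} .$$
The right side tends to zero. Hence $f/2\le f^\circ\le2f$ for large $t$, uniformly over the class. It follows that $\hat m\le4m_0$ and $1/\hat m\le f\le\hat m$. Now apply (A.4) with $m=\hat m$. □

For the lower bounds we use intensities $f=1+v$ with $\|v\|_*\le c_0$. They take values in $[1/2,3/2]$ and belong to $\bar F^s_{p,q}(M)$ by (2.3). Clipping an estimator to this interval reduces its loss, and after clipping $\Delta(f;\hat f)\ge\|f-\hat f\|^2/3$. It is therefore enough to bound the quadratic risk. For two such intensities, (2.1) and positivity of $K$ give
$$t\Delta(Kf;Kf')\le2t\int\frac{(K(f-f'))^2}{K1}\,d\mu_1.\tag{A.5}$$
We use Fano's inequality [23] in the following form. If $n\ge4$ laws have pairwise divergences at most $\frac14\log n$, then every test among them has average error probability at least $1/4$.

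LEMMA A.4. *Assume* (H2). *For $j$ in a finite set $\mathcal J$, let $a_j>0$, and let $k_j\ge1$ and $n_j\ge4$ be integers with $k_jn_j\le c_12^{jd}$. Suppose that*
$$\sum_{j\in\mathcal J}a_j2^{jd/2}\le C,\qquad \big|(2^{j\sigma}a_jk_j^{1/p})_{j\in\mathcal J}\big|_q\le C,\qquad ta_j^22^{-2j\nu}\le C\log n_j .$$
*Then $\mathcal R_t(\bar F^s_{p,q}(M))\ge c\sum_{j\in\mathcal J}k_ja_j^2$.*

PROOF. At level $j$, form $k_j$ disjoint blocks of $n_j$ indices, all satisfying the bound in (H2). Independently in each block, choose one index uniformly and give it the coefficient $\varepsilon a_j$. Let $v$ be the resulting function. For a small constant $\varepsilon$, the first two conditions give $\|v\|_*\le c_0$.

Fix a block and condition on the choices in all other blocks. By (A.5), the $n_j$ remaining laws have pairwise divergences at most $C\varepsilon^2\log n_j\le\frac14\log n_j$. Their coefficient vectors on the block are at mutual distance $\sqrt2\varepsilon a_j$. By Fano's inequality, the Bayes quadratic risk on the block is at least $\varepsilon^2a_j^2/8$. Summing over the blocks with Bessel's inequality gives the result. □

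PROOF OF THEOREM 5.1. We apply Lemma A.4.

If $s>s_c$, take the single level $j=j_0$, with $n_j=4$, $k_j=\lfloor c_12^{jd}/4\rfloor$ and $a_j=2^{-j(s+d/2)}$. The bound is $c2^{-2j_0s}\asymp\rho_t$.

In the other cases take $n_j=\lfloor c_12^{jd}/k_j\rfloor$. If $s<s_c$, take the single level $j=j_1$, with $a_j=2^{-j\bar\sigma}$ and $k_j=\lfloor2^{jp(\bar\sigma-\sigma)}\rfloor$. Since $p(\bar\sigma-\sigma)=(d-sp)_+<d$, we have $\log n_j\asymp\log t$. The three conditions hold, and the bound is $c2^{-j_1\beta}\asymp\rho_t$.

If $s=s_c$, let $\mathcal J$ consist of all integers in the middle third of $[j_0,j_1]$ when $q>p$, and of one such integer when $q\le p$. Put
$$a_j=2^{j\nu}\sqrt{\log t/t},\qquad k_j=\big\lfloor|\mathcal J|^{-p/q}(2^{-j\sigma}/a_j)^p\big\rfloor .$$
The definitions of $j_1$ and $j_0$ give
$$c\,2^{(j_1-j)p(\bar\sigma+\nu)}\le(2^{-j\sigma}/a_j)^p\le C\,2^{jd}\,2^{-(j-j_0)p(s+\nu+d/2)}.$$
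Hence $k_j$ and $n_j$ both exceed a positive power of $t$. Moreover $\sum_ja_j2^{jd/2}\le C2^{j_1(d/2-\bar\sigma)}\le C$, so the three conditions hold. Since $\zeta=0$, the bound is $c|\mathcal J|^{1-p/q}(\log t/t)^{1-p/2}\asymp\rho_t$. □

PROOF OF THEOREM 5.2. (i) By (2.4) and the min–max principle, the $n$th eigenvalue of $K$ is $O(n^{-\nu/d})$. By Carl's inequality [5], the image under $K$ of the unit ball is then covered by $2^{n-1}$ balls of radius $Cn^{-\nu/d}$.

Let $N=N_{j_0}$ and $a=\varepsilon2^{-j_0(s+d/2)}$. The Varshamov–Gilbert bound [23] gives at least $2^{N/8}$ functions $v$ at level $j_0$, with coefficients in $\{0,a\}$ and pairwise squared distances at least $a^2N/8$. For small $\varepsilon$ they satisfy $\|v\|_*\le c_0$. Take $n=\lceil N/16\rceil$. At least $2^{N/16}$ of these functions have images in a single ball of radius $Ca\sqrt N2^{-j_0\nu}$. By (A.5), their pairwise divergences are at most $C\varepsilon^2N$. For small $\varepsilon$, Fano's inequality gives the lower bound $ca^2N\asymp2^{-2j_0s}$.

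(ii) Cauchy–Schwarz for the form $\langle K\cdot,\cdot\rangle$ gives $\|Q_iKQ_j\|\le C2^{-(i+j)\nu/2}$. This block has rank at most $\min(N_i,N_j)$. Hence, for $\nu<d$,
$$\sum_{|\lambda|=j}\|K\psi_\lambda\|^2\le C\sum_i2^{d\min(i,j)}2^{-(i+j)\nu}\le C2^{j(d-2\nu)}.$$
Markov's inequality and the lower bound on $K1$ give (H2).

(iii) *The operator.* Let $D=\sum_j2^{-j\nu}Q_j$. For $n$ at least a large $n_0$, put $J_n=2^{2^n}$, $\ell_n=2^{n^2}$ and
$$I_n=\{J_n-n,\dots,J_n+n\},\qquad I_n'=\{J_n-\ell_n,\dots,J_n-n-1\}.$$
These sets of levels are pairwise disjoint. Let $N=\sum_{j\in I_n}N_j$. Let $S_n$ be a matrix with entries $\pm N^{-1/2}$ that maps the levels $I_n$ to the levels $I'_n$. For $|\lambda|\in I_n$, put $\phi_\lambda=D^{1/2}S_n\psi_\lambda$. Since $\nu\ge d$,
$$b^2:=\|\phi_\lambda\|^2=N^{-1}\sum_{i\in I_n'}N_i2^{-i\nu}\ge c\,\ell_n2^{-nd}2^{-J_n\nu}.\tag{A.6}$$
The matrix has $N$ columns and at most $N$ rows. The signs can therefore be chosen so that
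$$\|S_n\|\le C,\qquad |\langle\phi_\lambda,\phi_{\lambda'}\rangle|\le C\frac{\sqrt{\log N}}N\Big(\sum_{i\in I_n'}N_i2^{-2i\nu}\Big)^{1/2}\quad(\lambda\ne\lambda').\tag{A.7}$$
Indeed, for independent random signs each property holds with probability at least $3/4$. The first follows from [24], Theorem 4.4.5, and the second from Hoeffding's inequality and a union bound.

With $S=\sum_nS_n$ and $\varepsilon_0=1/(4\|S\|)$, define
$$Kv=D^{1/2}\big(I+\varepsilon_0(S+S^*)\big)D^{1/2}v+C_1\int v .$$
For any $C_1\ge0$, this operator is elliptic and $K1=1+C_1$.

We check that it preserves positivity when $C_1$ is large. By (2.2) and $\nu\ge d$, the kernel of $D^{1/2}SD^{1/2}$ is bounded by $C\sum_nn\ell_n2^{-J_nd/2}<\infty$. The kernel $\Psi_j$ of $Q_j$ is nonnegative on the diagonal. The smoothness and decay of the wavelets give $|\nabla\Psi_j|\le C2^{j(d+1)}$, and $|\Psi_j|\le C2^{jd}/(2^jr)$ at distance $r$ from the diagonal. Thus
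$$2^{-j\nu}\Psi_j\ge-C\min\{2^jr,(2^jr)^{-1}\}.$$
The partial sums of the kernel of $D$ are therefore uniformly bounded below. Hence $K\in\mathcal K_\nu$ for large $C_1$.

*The estimator.* Let $d/p<s<s_c$, so that $p<2$, $\bar\sigma=\sigma$ and $\zeta<0$. Define $t=t_n$ by
$$\epsilon:=\sqrt{\log t/t}=2^{-J_n(\sigma+\nu)}.$$
Then $\rho_t=2^{-2J_n\sigma}$, while $2^{\ell_n}$ and $2^{J_{n-1}}$ are $t^{o(1)}$. Consider the unit vectors $v=\psi_\lambda$ with $|\lambda|<J_n-n$, and $v=\phi_\lambda/b$ with $|\lambda|\in I_n$. There are $O(t)$ of them, and they satisfy $\|v\|_\infty\le C2^{J_nd/2}\le t^{1/2-c}$. By Bernstein's inequality, with probability $1-O(t^{-2})$ all of them satisfy
$$\Big|t^{-1}\int v\,dG-\langle Kf,v\rangle\Big|\le C\epsilon .$$
We work on this event. Write $\theta_\lambda=\langle f,\psi_\lambda\rangle$. Since $1-1/p<1/2$, Hölder's inequality gives
$$\Theta:=2^{-J_nd/2}\sum_{|\lambda|\in I_n\cup I_n'}|\theta_\lambda|\le t^{-c}2^{-J_n\sigma}.$$

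Let $j'=J_{n-1}+n-1$. The space $V_{j'}$ is invariant under $K$, and the inverse of $K$ on it has norm $t^{o(1)}$. Direct inversion therefore estimates $P_{j'}f$ with squared error $t^{-1+o(1)}=o(\rho_t)$.

For $j'<|\lambda|=j<J_n-n$, estimate $\theta_\lambda$ by $2^{j\nu}t^{-1}\int\psi_\lambda\,dG$. The bias is zero if $j\notin I_n'$ and at most $C\Theta$ otherwise. The error is thus at most $e_j=C2^{j\nu}\epsilon$.

For $|\lambda|=j\in I_n$, estimate $\theta_\lambda$ by $2^{j\nu/2}(\varepsilon_0b^2t)^{-1}\int\phi_\lambda\,dG$. We have
$$\langle Kf,\phi_\lambda\rangle=\langle Df,\phi_\lambda\rangle+\varepsilon_0\sum_{|\lambda'|\in I_n}2^{-|\lambda'|\nu/2}\theta_{\lambda'}\langle\phi_{\lambda'},\phi_\lambda\rangle .$$
The coefficients of $\phi_\lambda$ are at most $t^{o(1)}2^{-J_n(\nu+d)/2}$ in modulus, and the bound in (A.7) is $t^{o(1)}2^{-J_n(\nu+d/2)}$. With (A.6), this shows that the bias is at most $t^{o(1)}\Theta$. The stochastic error is at most $C2^{j\nu/2}\epsilon/b$. The total error is therefore at most
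$$e_j=C2^{n(\nu+d)/2}\ell_n^{-1/2}2^{-J_n\sigma}.$$

At each level $j'<j\le J_n+n$, apply hard thresholding at $2e_j$. The error in each coordinate is then at most $3\min(|\theta_\lambda|,e_j)$, so the squared error of the level is at most $C2^{-j\sigma p}e_j^{2-p}$. Estimate the higher levels by zero. The total squared error is at most
$$C\rho_t\big(o(1)+2^{n\zeta}+2^{Cn}\ell_n^{-(1-p/2)}+2^{-2n\sigma}\big)=o(\rho_t).$$
Finally, clip the estimate to the known bounds of the class. By (2.1), $\mathcal R_{t_n}(F^s_{p,q}(M))=o(\rho_{t_n})$. □

PROOF OF PROPOSITION 5.3. Fix $m>0$. Let $0\le\chi\le1$ be smooth, supported in the unit ball and equal to 1 near the origin. For small $r$, choose $a$ so that $f_0=\exp(a\chi(\cdot/r))$ satisfies $\int(f_0-1)=m$. Then $a=O(\log(1/r))$. Let $f_1$ be the translate of $f_0$ by a vector $y$ of length $2r$.

The dilation estimate $\|\chi(\cdot/r)\|_{s,p,q}\le Cr^{d/p-s}$ holds for $s>d(1/p-1)_+$ ([12], Section 2.3.1). Since $s<d/p$, both intensities belong to $F^s_{p,q}(M)$ for small $r$.

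Let $k$ be the convolution kernel. The total variation distance between the two laws of $G$ is at most
$$t\|Kf_0-Kf_1\|_{L^1}\le tm\|k-k(\cdot-y)\|_{L^1},$$
which tends to zero with $r$. The two spikes have disjoint supports and $(\sqrt u-1)^2\ge u/2-1$, so $\|\sqrt{f_0}-\sqrt{f_1}\|^2\ge m-o(1)$. By (2.1) and the two-point bound [23], the minimax risk is at least $m/8$. Since $m$ is arbitrary, it is infinite. □
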